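\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\G}{\mathsf{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
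\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\title[A Verlinde formula for derived conformal blocks]{A Verlinde formula for the derived conformal blocks of small quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_q(\g)$ be the small quantum group of a simple Lie algebra, at a root of unity whose order $\ell$ is odd and satisfies the usual coprimality conditions. Its derived conformal blocks in genus $g$ are the groups $\Ext^n(C^{\ot g},X)$, where $C$ is the adjoint representation. Their total dimension is in general infinite. We prove, for all $g\geq 2$, that their dimensions are eventually polynomial in $n$, and that the Abel sum of their Euler characteristic is $\ell^{(g-1)\dim\g}\dim X$.

For the restricted quantum group of $\mathfrak{sl}_2$ at $q=e^{\pi i/k}$ we obtain the Euler characteristic $2^gk^{3g-3}$. This is the value which Creutzig, Dimofte, Garner, and Geer predicted from the twisted index of a $3$-dimensional gauge theory.

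Both results follow from a structure theorem, which identifies the dimensions of the derived blocks with the Betti numbers of a maximal Cohen--Macaulay module over a complete intersection with quadratic tangent cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the size of the spaces which a non-semisimple modular tensor category assigns to surfaces of higher genus. The main example is the category of representations of the small quantum group $u=u_q(\g)$. For a surface of genus $g$ with one point marked by a finite-dimensional $u$-module $X$, the spaces in question are the \emph{derived conformal blocks}
\[
\cH^n_g(X)=\Ext^n_u(C^{\ot g},X),\qquad n\geq 0,
\]
where $C$ is the adjoint representation. We collect their dimensions in the series
\[
P_g(X;t)=\sum_{n\geq 0}\dim \cH^n_g(X)\,t^n .
\]

We show that for $g\geq 2$ this series is a rational function with no finite pole other than $t=1$, and that
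\begin{equation}\label{eq:main}
P_g(X;-1)=(\dim u)^{g-1}\dim X .
\end{equation}
Thus the derived blocks have a well-defined Euler characteristic, although they usually occupy infinitely many degrees, and this Euler characteristic is given by a formula of Verlinde type.

\begin{remark}
Already the finiteness of $P_g(X;-1)$ is a feature of higher genus. When the order of $q$ exceeds the Coxeter number, $\cH^\ast_0(\one)$ is the algebra of functions on the nilpotent cone, placed in even degrees \cite{GK}. So $P_0(\one;t)$ has a pole of order $\dim\g-\rank\g$ at $t=-1$.
\end{remark}

We describe the origin of the problem first, and give precise statements in Section \ref{sect:results}.

\subsection{Verlinde formulas without semisimplicity}

For a semisimple modular category with normalized $S$-matrix $(s_{ij})$, Verlinde's formula gives the dimension of the genus $g$ block space as $\sum_i s_{0i}^{2-2g}$ \cite{Ver}. Lyubashenko constructed mapping class group representations on the spaces $\Hom(C^{\ot g},X)$ for an arbitrary finite modular category, with $C$ the canonical coend \cite{Lyu}. For a unimodular Hopf algebra, such as $u_q(\g)$, the coend is isomorphic to the adjoint representation.

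The functor $\Hom(C^{\ot g},-)$ is not exact, and one is led to its derived functors. These were introduced, together with their mapping class group actions, by Lentner, Mierach, Schweigert, and Sommerh\"auser \cite{LMSS}, and in homotopy coherent form by Schweigert and Woike \cite{SW1}. Negron has shown that they are the cohomology groups of the state spaces of a non-compact $3$-dimensional TQFT \cite{Neg}. Under that identification, \eqref{eq:main} computes the Euler characteristics of the state spaces of this TQFT.

Several non-semisimple versions of Verlinde's formula are in the literature, for instance \cite{GR,SW2}. They concern the other half of Verlinde's discovery, namely the relation between fusion and the modular $S$-transformation in genus one. We know of no formula for the Euler characteristic of the derived blocks of $u_q(\g)$ in higher genus.

\subsection{A prediction from gauge theory}

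Creutzig, Dimofte, Garner, and Geer \cite{CDGG} propose that the derived blocks of quantum groups are the state spaces of a topologically twisted supersymmetric gauge theory. This theory can be placed in the background of a flat connection. For a generic connection its state spaces should be finite-dimensional, should sit in degree zero, and should agree with the spaces constructed from unrolled quantum groups \cite{BCGP,DGP}. For the trivial connection they should be the infinite-dimensional derived blocks.

On physical grounds the Euler characteristic is independent of the connection, and is computed by a supersymmetric index. For $\mathfrak{sl}_2$ at $q=e^{\pi i/k}$, and $g\geq 2$, the index found in \cite{CDGG} is
\begin{equation}\label{eq:index}
2^gk^{3g-3}.
\end{equation}
At a generic connection, formulas of this kind are established by a count in a semisimple category \cite{BCGP}. At the trivial connection the alternating sum of dimensions diverges. The problem is then to show that this sum has a regularized value, and that the value is the generic dimension.

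\subsection{Euler characteristics of derived blocks}\label{sect:results}

Let $\g$ be a complex simple Lie algebra of dimension $d$. Call $\ell\geq 3$ \emph{good} if it is odd, is prime to the determinant of the Cartan matrix, and is prime to $3$ in type $G_2$.

\begin{theoremA}[\ref{thm:odd}]
Let $q$ be a root of unity of good order $\ell$, let $X$ be a finite-dimensional $u_q(\g)$-module, and let $g\geq 2$. Then $(1-t)^dP_g(X;t)$ is a polynomial, and
\[
P_g(X;-1)=\ell^{(g-1)d}\dim X .
\]
In particular $\dim\cH^n_g(X)$ is given, for all large $n$, by one polynomial in $n$.
\end{theoremA}

The same argument applies at the roots of unity used in \cite{CDGG}, and confirms the prediction \eqref{eq:index}.

\begin{theoremA}[\ref{thm:even}]
Let $\overline{U}_q(\mathfrak{sl}_2)$ be the restricted quantum group of dimension $2k^3$ at $q=e^{\pi i/k}$, $k\geq 2$, and let $C$ be its adjoint representation. For $g\geq 2$,
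\[
\lim_{t\to 1^-}\ \sum_{n\geq 0}(-t)^n\dim\Ext^n_{\overline{U}_q(\mathfrak{sl}_2)}(C^{\ot g},\one)=2^gk^{3g-3}.
\]
\end{theoremA}

Behind both formulas is a description of all the derived blocks in terms of one module over a commutative ring.

\begin{theoremA}[\ref{prop:ring}, \ref{thm:betti}]
For $u=u_q(\g)$ as above and $g\geq 2$, there is a complete local domain $R$, whose tangent cone is the complete intersection of $d$ quadrics
\[
\Big\{(a_1,b_1,\dots,a_g,b_g)\in\g^{2g}\ :\ \sum_h[a_h,b_h]=0\Big\},
\]
with the following property. Each finite-dimensional $u$-module $X$ determines a maximal Cohen--Macaulay $R$-module $\sV(X)$ for which
\[
\cH^n_g(X)\cong\Ext^n_R(\sV(X),\CC)\quad\text{for all }n\geq 0 .
\]
\end{theoremA}

One should think of $\Spec R$ as a formal neighborhood of the trivial flat connection, and of $\sV(X)$ as the sheaf of underived blocks over it. The theorem says that the higher blocks arise entirely from the failure of this sheaf to be free at the singular point.

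\begin{remark}
Let us be clear about the scope. At even order we treat only $\mathfrak{sl}_2$. We compare the trivial background with generic ones, and make no claim about the intermediate reducible connections. Genus one is excluded because the commuting variety is not a complete intersection.
\end{remark}

\subsection{Sources for the method}

We deform $C$ by means of the quantum coadjoint action of De Concini, Kac, and Procesi \cite{DKP}, in the formulation of Brown and Gordon \cite{BGo}. The resulting family is a formal, hands-on relative of the Azumaya algebras over representation varieties studied by Ganev, Jordan, and Safronov \cite{GJS}. The practice of treating $u_q(\g)$ as a noncommutative complete intersection inside the De Concini--Kac algebra is developed by Negron and Pevtsova \cite{NP}. The commutative algebra which we need, on Betti numbers over intersections of quadrics, is essentially due to Avramov \cite{Avr}. The new step is to combine these ingredients so that the derived blocks become Betti numbers over such a ring.

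\subsection{Outline}

In Section \ref{sect:orders} we isolate the properties of the De Concini--Kac algebra which are used. Section \ref{sect:deform} constructs the deformation of $C^{\ot g}$, and Section \ref{sect:quadrics} determines the locus $\Spec R$ over which it remains a module for the small quantum group. The structure theorem is proved in Section \ref{sect:betti}. Section \ref{sect:euler} contains the commutative algebra, and in Section \ref{sect:verlinde} we compute the rank of $\sV(X)$ and deduce the main formulas.

\section{Poisson Hopf orders}\label{sect:orders}

We fix an axiomatic setting which covers both of our families of examples. We work over $\CC$, write $\Delta(a)=a_1\ot a_2$, and denote the antipode by $\gamma$. The dual $X^\ast$ of a module is formed with $\gamma$, so that
\[
\Hom(M\ot X,Y)\cong\Hom(M,Y\ot X^\ast),\qquad \Hom(X^\ast\ot M,Y)\cong\Hom(M,X\ot Y).
\]

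\subsection{The axioms}

\begin{definition}\label{def:order}
A \emph{Poisson Hopf order of type $\g$} is a Hopf algebra $U$ with a central Hopf subalgebra $Z$ such that the following hold.
\begin{enumerate}
\item $Z$ is a polynomial ring in $d$ variables, some of which may be inverted, and $U$ is a finitely generated free $Z$-module.
\item $U$ has finite global dimension.
\item $Z$ carries a Poisson bracket, and each derivation $\{x,-\}$ of $Z$ extends to a derivation of $U$.
\item The augmentation ideal $\m_1\subseteq Z$ is a Poisson ideal, and the Lie algebra $\m_1/\m_1^2$ is the semisimple Lie algebra $\g$.
\end{enumerate}
\end{definition}

Let $\G$ be the algebraic group $\Spec Z$. For $f\in\G(\CC)$, with maximal ideal $\m_f$, put $U_f=U/\m_fU$. The fiber at the identity
\[
u=U_1
\]
is a finite-dimensional Hopf algebra. The formula $a\cdot v=a_1v\gamma(a_2)$ makes $U_f$ into a $U$-module on which $Z$ acts by the counit. So it is a $u$-module, which we denote by $C_f$. In particular $C_1=C$ is the adjoint representation of $u$.

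We call $f$ \emph{admissible} if right translation by $f$ is a Poisson automorphism of $\G$. The identity is admissible. Other admissible points are needed only at even order.

Fix a regular sequence $w_1,\dots,w_d$ which generates $\m_1$. The classes $\bar w_j$ form a basis of $\g$, and we write $[\bar w_i,\bar w_j]=\sum_m c_{ij}^m\bar w_m$.

\begin{lemma}\label{lem:pd}
The trivial right $U$-module has a resolution of length $d$ by finitely generated projectives.
\end{lemma}

\begin{proof}
The algebra $U$ is Noetherian, and $\CC$ has some finite projective dimension $n$. Hence $\Ext^n_U(\CC,U)\neq 0$. The $w_j$ form a central regular sequence in $U$, so Rees' lemma gives $\Ext^i_U(\CC,U)\cong\Ext^{i-d}_u(\CC,u)$. Since $u$ is self-injective, $n=d$.
\end{proof}

\subsection{Quantum groups at odd order}\label{sect:odd}

Let $\g$ be simple of rank $r$, with $N$ positive roots, so that $d=2N+r$. Let $q$ have good order $\ell$. We take $U$ to be the De Concini--Kac algebra, with generators $E_i,F_i,K_i^{\pm1}$, and $Z$ to be the subalgebra generated by the $K_i^{\pm\ell}$ and the $\ell$-th powers of the root vectors $E_\alpha,F_\alpha$.

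The following facts are standard \cite{DK,DKP,DP}. The algebra $Z$ is a central Hopf subalgebra, and is polynomial in the $E_\alpha^\ell,F_\alpha^\ell$ and Laurent polynomial in the $K_i^\ell$. The PBW monomials with all exponents in $\{0,\dots,\ell-1\}$ form a $Z$-basis of $U$. The first order term of the commutator in the generic quantum group gives a Poisson bracket on $Z$ whose Hamiltonian derivations extend to $U$. With this bracket $\G$ is a Poisson dual group, so that $\m_1/\m_1^2\cong\g$. Finally, $U$ has finite global dimension \cite{BG}. Thus $(U,Z)$ is a Poisson Hopf order of type $\g$, and $u=u_q(\g)$ has dimension $\ell^d$.

\subsection{Quantum $\mathfrak{sl}_2$ at even order}\label{sect:even}

Let $q=e^{\pi i/k}$ with $k\geq2$. We take $U=U_q(\mathfrak{sl}_2)$, with relations $KE=q^2EK$, $KF=q^{-2}FK$, $[E,F]=(K-K^{-1})/(q-q^{-1})$, and with
\[
\Delta(E)=1\ot E+E\ot K,\qquad \Delta(F)=K^{-1}\ot F+F\ot 1,\qquad \Delta(K)=K\ot K.
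\]
Let $Z$ be generated by $\mathsf e=E^k$, $\mathsf f=F^k$, and $\kappa^{\pm1}=K^{\pm k}$. Write $-1\in\G$ for the point $\mathsf e=\mathsf f=0$, $\kappa=-1$. The restricted quantum group is
\begin{equation}\label{eq:restricted}
\overline U_q(\mathfrak{sl}_2)=U/(E^k,F^k,K^{2k}-1)=U_1\times U_{-1}.
\end{equation}

\begin{lemma}
The pair $(U,Z)$ is a Poisson Hopf order of type $\mathfrak{sl}_2$, and $-1$ is admissible.
\end{lemma}

\begin{proof}
Since $q^2$ has order $k$, the three generators of $Z$ are central, and the quantum binomial theorem gives $\Delta(\mathsf e)=1\ot\mathsf e+\mathsf e\ot\kappa$ and $\Delta(\mathsf f)=\kappa^{-1}\ot\mathsf f+\mathsf f\ot 1$. Condition (1) follows from the PBW basis. Condition (2) holds because $U$ is an iterated Ore extension of $\CC[K^{\pm1}]$.

Replace $q$ by a variable $v$. For a central element $x\in U$, with lift $\tilde x$ to the generic algebra, the rule $a\mapsto (v-q)^{-1}[\tilde x,\tilde a]|_{v=q}$ is a derivation of $U$. These derivations restrict to a Poisson bracket on the center. We compute it on our generators. We have $[K^k,E^k]=(v^{2k^2}-1)E^kK^k$, and similarly for $F^k$. Kac's commutation formula reads
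\[
[E^k,F^k]=\sum_{j=1}^k\frac{([k]!)^2}{([k-j]!)^2}\,F^{k-j}\prod_{s=1}^j\frac{Kv^{2j-2k-s+1}-K^{-1}v^{2k-2j+s-1}}{v^s-v^{-s}}\,E^{k-j}.
\]
The quantum integer $[k]$ has a simple zero at $q$, and $[1],\dots,[k-1]$ do not vanish there. So the terms with $j<k$ vanish to second order. The term $j=k$ vanishes to first order, with leading coefficient a nonzero multiple of
\[
\prod_{s=0}^{k-1}(Kq^{-s}-K^{-1}q^s)=q^{-k(k-1)/2}(\kappa-\kappa^{-1}).
\]
Hence there are nonzero scalars $a,b$ with
\[
\{\kappa,\mathsf e\}=a\kappa\mathsf e,\qquad\{\kappa,\mathsf f\}=-a\kappa\mathsf f,\qquad\{\mathsf e,\mathsf f\}=b(\kappa-\kappa^{-1}).
\]
This gives (3) and (4). Right translation by $-1$ is the map $(\mathsf e,\mathsf f,\kappa)\mapsto(-\mathsf e,\mathsf f,-\kappa)$, which preserves these brackets.
\end{proof}

\section{Deforming the adjoint representation}\label{sect:deform}

From here through Section \ref{sect:betti}, $(U,Z)$ is a Poisson Hopf order of type $\g$. We deform each module $C_f$ in $2d$ directions. Half of them move the point $f$, and the other half twist one side of the adjoint action by a Hamiltonian flow. They play the role of the holonomies along the two cycles of a handle.

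\subsection{One handle}

Let $f$ be admissible, and let $x_j\in Z$ be the function $z\mapsto w_j(zf^{-1})$. The $x_j$ generate $\m_f$. By admissibility, $\m_f$ is a Poisson ideal and
\begin{equation}\label{eq:bracket}
\{x_i,x_j\}\equiv\sum_m c_{ij}^mx_m\pmod{\m_f^2}.
\end{equation}
Choose derivations $D_i$ of $U$ which extend $\{x_i,-\}$. Introduce variables $y_1,\dots,y_d$, and put
\[
B=\widehat Z_{\m_f}[\![y_1,\dots,y_d]\!]=\CC[\![x_1,\dots,x_d,y_1,\dots,y_d]\!],\qquad \sC_f=U\ot_ZB .
\]
Let $\n$ be the maximal ideal of $B$. There are two algebra maps $\iota,\phi:U\to U\ot_ZB$, given by
\[
\iota(a)=a\ot 1,\qquad \phi(a)=\exp\Big(\sum_iy_iD_i\Big)(a).
\]
The second formula makes sense because $U[\![y]\!]=U\ot_ZZ[\![y]\!]$. Both maps send $Z$ into $B$, and so they restrict to points of the group $\G(B)$.

We let $U$ act on $\sC_f$ by
\[
a\cdot v=\iota(a_1)\,v\,\phi(\gamma(a_2)).
\]
This action is $B$-linear, $\sC_f$ is a finitely generated free $B$-module, and $\sC_f/\n\sC_f=C_f$. The subalgebra $Z$ acts through the algebra map
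\[
\mu_f=\iota\,\phi^{-1}\in\G(B),
\]
where the product and the inverse are taken in $\G(B)$.

\begin{lemma}\label{lem:initial}
For each $j$ we have $\mu_f(w_j)\equiv-\sum_{i,m}c_{ij}^m\,y_ix_m\pmod{\n^3}$.
\end{lemma}

\begin{proof}
Each $D_i$ sends $Z$ into $\m_f$. Hence $\iota$ and $\phi$ agree on $Z$ modulo $\n^2$, so that $\mu_f(\m_1)\subseteq\n^2$. By \eqref{eq:bracket} we also have
\[
\phi(x_j)\equiv x_j+\sum_{i,m}c_{ij}^my_ix_m\pmod{\n^3}.
\]
Now evaluate $w_j$ on the identity $\iota f^{-1}=\mu_f\cdot(\phi f^{-1})$ in $\G(B)$. Since $\Delta(w_j)-w_j\ot1-1\ot w_j$ lies in $\m_1\ot\m_1$, we get $x_j\equiv\mu_f(w_j)+\phi(x_j)$ modulo $\n^3$.
\end{proof}

\subsection{Several handles}\label{sect:handles}

Fix admissible points $f_1,\dots,f_g$ and a finite-dimensional $u$-module $X$. Take one set of variables $x^{(h)},y^{(h)}$ for each $f_h$, and let $S$ be the power series ring in all $2gd$ variables. After extending scalars to $S$ in each factor, form the $U$-module
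\[
\sM=X^\ast\ot\sC_{f_1}\ot_S\cdots\ot_S\sC_{f_g}.
\]
It is finitely generated and free over $S$, and its closed fiber is
\[
M=X^\ast\ot C_{f_1}\ot\cdots\ot C_{f_g}.
\]
The subalgebra $Z$ acts on $\sM$ through $\mu=\mu_{f_1}\cdots\mu_{f_g}\in\G(S)$.

\begin{definition}
We put
\[
R=S/\big(\mu(w_1),\dots,\mu(w_d)\big),\qquad \sM_R=\sM\ot_SR,\qquad \sV(X)=\CC\ot_U\sM .
\]
\end{definition}

Thus $\sM_R=\sM/\m_1\sM$ is a family of $u$-modules over $R$, and $\sV(X)=\CC\ot_u\sM_R$ is its module of coinvariants. It is a finitely generated $R$-module.

Regard $y^{(h)}$ as the coordinates of a vector $\xi_h\in\g$, and $x^{(h)}$ as the coordinates of a covector $\zeta_h\in\g^\ast$. The elements $w_j$ are primitive modulo $\m_1\ot\m_1$. So Lemma \ref{lem:initial} shows that $\mu(w_j)=-Q_j$ up to terms of order at least three, where
\begin{equation}\label{eq:Q}
Q_j(\xi,\zeta)=\sum_{h=1}^g\zeta_h\big([\xi_h,\bar w_j]\big).
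\end{equation}
If we identify $\g^\ast$ with $\g$ by the Killing form, the equations $Q_1=\dots=Q_d=0$ become $\sum_h[\xi_h,\zeta_h]=0$.

\section{A complete intersection of quadrics}\label{sect:quadrics}

We show that the quadrics \eqref{eq:Q} cut out an integral complete intersection when $g\geq2$, and we transfer this property to $R$. The statement about the quadrics is a known property of moment maps, see for example \cite{HSS}. We include a short proof.

\begin{lemma}\label{lem:sheets}
The set $Y_m=\{w\in\g:\rank\ad w=m\}$ has dimension at most $3m/2$.
\end{lemma}

\begin{proof}
Consider the adjoint quotient map $\pi$ of $\g$. Each fiber of $\pi$ is a finite union of adjoint orbits, and the orbits in $Y_m$ have dimension $m$. So it suffices to show that $\dim\pi(Y_m)\leq m/2$.

For $w\in Y_m$ with semisimple part $s$, we have $\pi(w)=\pi(s)$ and $\rank\ad s\leq m$. After conjugation, the centralizer of $s$ is one of the finitely many standard Levi subalgebras $\mathfrak l$, and $s$ lies in the center of $\mathfrak l$. The dimension of this center is the number of simple roots which are not roots of $\mathfrak l$. That number is at most $\frac12\dim(\g/\mathfrak l)\leq m/2$.
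\end{proof}

\begin{lemma}\label{lem:ci}
For $g\geq2$, the quadrics $Q_1,\dots,Q_d$ form a regular sequence and generate a prime ideal.
\end{lemma}

\begin{proof}
For $\xi\in\g^g$, let $\mathfrak z(\xi)$ be the common centralizer of the $\xi_h$. Put $W_j=\{\xi:\dim\mathfrak z(\xi)=j\}$, and consider
\[
I=\{(w,\xi)\in\g\times\g^g:\ 0\neq w\in\mathfrak z(\xi)\}.
\]
A nonzero $w$ lies in $Y_m$ for some $m>0$. By Lemma \ref{lem:sheets}, the part of $I$ over $Y_m$ has dimension at most $3m/2+g(d-m)$, which is less than $gd$. Projecting to $\xi$ instead, we find
\begin{equation}\label{eq:strata}
\dim W_j+j<gd\quad\text{whenever $j>0$ and $W_j\neq\emptyset$}.
\end{equation}
In particular $W_0$ is a dense open subset of $\g^g$.

Let $\Lambda$ be the zero scheme of the $Q_j$. For fixed $\xi\in W_j$, the equations are linear in $\zeta$ and have rank $d-j$. Over $W_0$ the scheme $\Lambda$ is therefore a vector bundle, so it is smooth and irreducible of dimension $2gd-d$. By \eqref{eq:strata}, the rest of $\Lambda$ has smaller dimension. Every component of $\Lambda$ has dimension at least $2gd-d$. Hence $\Lambda$ is an irreducible complete intersection. It is Cohen--Macaulay and generically reduced, so it is reduced.
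\end{proof}

\begin{proposition}\label{prop:ring}
For $g\geq2$, the elements $\mu(w_1),\dots,\mu(w_d)$ form a regular sequence in $S$. The ring $R$ is a domain, and $\gr R=\CC[\xi,\zeta]/(Q_1,\dots,Q_d)$.
\end{proposition}

\begin{proof}
If the initial forms of a sequence in a Noetherian local ring are a regular sequence in the associated graded ring, then the sequence is regular, and its initial forms generate the initial ideal. Lemma \ref{lem:ci} thus gives the first and last claims, and shows that $\gr R$ is a domain. It follows that $R$ is a domain.
\end{proof}

\section{Derived blocks as Betti numbers}\label{sect:betti}

We compute the derived coinvariants of $\sM$ in two ways. A finite resolution over $U$ shows that they are concentrated in degree zero. An infinite resolution over $u$ then provides a free resolution of $\sV(X)$ over $R$. We keep the notation of Section \ref{sect:handles}, and assume $g\geq 2$.

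\begin{lemma}\label{lem:acyclic}
We have $\Tor^u_n(\CC,\sM_R)=0$ for all $n>0$, and $\sV(X)$ has projective dimension at most $d$ over $S$.
\end{lemma}

\begin{proof}
The Koszul complex on $w_1,\dots,w_d$ is a free resolution of $u$ as a right $U$-module. Tensoring it with $\sM$ gives the Koszul complex of the sequence $\mu(w_j)$ on the free $S$-module $\sM$. By Proposition \ref{prop:ring} this has homology $\sM_R$, in degree zero only. The change of rings spectral sequence therefore collapses to $S$-linear isomorphisms
\begin{equation}\label{eq:change}
\Tor^U_n(\CC,\sM)\cong\Tor^u_n(\CC,\sM_R).
\end{equation}

Let $L_\bullet$ be the resolution from Lemma \ref{lem:pd}. Each $L_n\ot_U\sM$ is a summand of a finite sum of copies of $\sM$. So $L_\bullet\ot_U\sM$ is a complex of finitely generated free $S$-modules, in degrees $0,\dots,d$. By \eqref{eq:change} its homology is supported on $\Spec R$.

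Suppose that the homology in positive degrees is nonzero, and localize at a minimal prime $\mathfrak p$ of its support. The positive degree homology becomes nonzero of finite length. Also $\operatorname{depth}S_{\mathfrak p}\geq d$, since $\mathfrak p$ contains the regular sequence $\mu(w_j)$. The acyclicity lemma of Peskine and Szpiro \cite{PS} says that this is impossible: over a local ring of depth at least $d$, a complex of finite free modules in degrees $0,\dots,d$ whose positive degree homology has finite length is exact in positive degrees. Hence $L_\bullet\ot_U\sM$ is a free resolution of $\sV(X)$, and both claims follow.
\end{proof}

\begin{theorem}\label{thm:betti}
The $R$-module $\sV(X)$ is maximal Cohen--Macaulay, possibly zero. For any homomorphism from $R$ to a field $\KK$ there are isomorphisms
\begin{equation}\label{eq:fibers}
\Tor^R_n(\sV(X),\KK)\cong\Tor^u_n(\CC,\sM_R\ot_R\KK),\qquad n\geq 0 .
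\end{equation}
In particular
\[
\Ext^n_u(C_{f_1}\ot\cdots\ot C_{f_g},X)\cong\Ext^n_R(\sV(X),\CC).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:acyclic} and the Auslander--Buchsbaum formula, $\sV(X)$ has depth at least $2gd-d=\dim R$.

Let $P_\bullet\to\CC$ be a resolution by finitely generated free right $u$-modules. Then $P_\bullet\ot_u\sM_R$ is a complex of finitely generated free $R$-modules, and it is a resolution of $\sV(X)$ by Lemma \ref{lem:acyclic}. Tensoring with $\KK$ gives \eqref{eq:fibers}. Now take $\KK=\CC$ and pass to dual spaces. The left side of \eqref{eq:fibers} becomes $\Ext^n_R(\sV(X),\CC)$. The right side becomes $\Ext^n_u(M,\one)$, which is $\Ext^n_u(C_{f_1}\ot\cdots\ot C_{f_g},X)$ by adjunction.
\end{proof}

\begin{corollary}\label{cor:rank}
Let $R\to\KK$ be a homomorphism to a field for which $\sM_\KK=\sM_R\ot_R\KK$ is projective over $u_\KK=u\ot\KK$. Then
\[
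\rank_R\sV(X)=\dim_\KK\Hom_{u_\KK}(\sM_\KK,\KK).
\]
\end{corollary}

\begin{proof}
Let $\mathfrak p$ be the kernel of $R\to\KK$. By \eqref{eq:fibers} we have $\Tor_1^R(\sV(X),\KK)=0$, so $\sV(X)_{\mathfrak p}$ is free over $R_{\mathfrak p}$. Its rank is the dimension of $\sV(X)\ot_R\KK=\CC\ot_u\sM_\KK$, and this space is dual to the stated Hom space. As $R$ is a domain, this number is the rank of $\sV(X)$.
\end{proof}

\section{Euler characteristics over intersections of quadrics}\label{sect:euler}

The alternating sum of the Betti numbers of a module of finite projective dimension is its rank. We recall why this remains true, after Abel summation, over rings such as $R$. The proposition belongs to the circle of results in \cite{Avr}. We prove the exact form which we use.

For a finitely generated module $V$ over a local ring $A$ with residue field $\CC$, write $P^A_V(t)=\sum_n\dim\Ext^n_A(V,\CC)t^n$.

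\begin{proposition}\label{prop:euler}
Let $R=\CC[\![s_1,\dots,s_e]\!]/(\mu_1,\dots,\mu_d)$ be a domain, and suppose that the initial forms of the $\mu_j$ are quadrics $Q_j$ which form a regular sequence. For any maximal Cohen--Macaulay $R$-module $V$, the series $(1-t)^dP^R_V(t)$ is a polynomial, and
\[
P^R_V(-1)=\rank_RV.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to dimension zero.} After a general linear change of variables, the sequence $Q_1,\dots,Q_d,s_{d+1},\dots,s_e$ is regular in the polynomial ring. Put $A=R/(s_{d+1},\dots,s_e)$. Then $\gr A$ is a complete intersection of $d$ quadrics in $d$ variables, so $A$ has length $2^d$.

Both $R$ and $V$ are finite and maximal Cohen--Macaulay over $\CC[\![s_{d+1},\dots,s_e]\!]$, and are therefore free over this ring. Their ranks are $2^d$ and $2^d\rank_RV$. Consequently $\bar V=V\ot_RA$ has length $2^d\rank_RV$, and $P^R_V=P^A_{\bar V}$. It remains to show, for every $A$-module $W$ of finite length, that $(1-t)^dP^A_W(t)$ is a polynomial and that
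\begin{equation}\label{eq:length}
P^A_W(-1)=2^{-d}\operatorname{length}W .
\end{equation}

\emph{Step 2: The Ext algebra.} Let $E=\Ext^\ast_A(\CC,\CC)$. By Sj\"odin's description of the Ext algebra of a complete intersection \cite{Sjo}, $E$ is a Clifford algebra on $d$ generators of degree one over a polynomial ring on $d$ central generators of degree two, and its relations depend only on the quadratic parts of the equations of $A$. So $E$ is Noetherian, it has Hilbert series
\[
\frac{(1+t)^d}{(1-t^2)^d}=\frac1{(1-t)^d},
\]
and it is isomorphic to $\Ext^\ast_{\gr A}(\CC,\CC)$.

A complete intersection of quadrics is a Koszul algebra \cite{PP}. Hence $E$ is the Koszul dual of $\gr A$, and $\Ext^\ast_E(\CC,\CC)$ has the same finite dimension as $\gr A$. It follows that the connected graded algebra $E$ has finite global dimension. Every finitely generated, nonnegatively graded $E$-module thus has a finite graded free resolution, and its Hilbert series lies in $(1-t)^{-d}\ZZ[t]$.

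\emph{Step 3: Additivity.} An exact sequence $0\to W'\to W\to W''\to0$ induces a long exact sequence of the graded $E$-modules $\Ext^\ast_A(-,\CC)$. By induction on length these modules are all finitely generated, and so $P^A_W\in(1-t)^{-d}\ZZ[t]$. Let $J\subseteq\Ext^\ast_A(W'',\CC)$ be the image of the connecting map, with Hilbert series $H_J$. Counting dimensions gives
\[
P^A_{W'}(t)+P^A_{W''}(t)-P^A_W(t)=(1+t^{-1})H_J(t).
\]
Since $J$ is a finitely generated graded $E$-module, $H_J$ is regular at $t=-1$. Therefore $W\mapsto P^A_W(-1)$ is additive on exact sequences. Its value at $W=\CC$ is $2^{-d}$, which proves \eqref{eq:length}.
\end{proof}

Combining Proposition \ref{prop:ring}, Theorem \ref{thm:betti}, and Proposition \ref{prop:euler}, we obtain the following.

\begin{corollary}\label{cor:general}
Consider a Poisson Hopf order, admissible points $f_1,\dots,f_g$ with $g\geq2$, and a finite-dimensional $u$-module $X$. The series
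\[
\sum_{n\geq0}\dim\Ext^n_u(C_{f_1}\ot\cdots\ot C_{f_g},X)\,t^n
\]
lies in $(1-t)^{-d}\ZZ[t]$, and its value at $t=-1$ is $\rank_R\sV(X)$.
\end{corollary}

\section{The Verlinde formula}\label{sect:verlinde}

It remains to compute the rank of $\sV(X)$ for quantum groups. We do this at a point of $\Spec R$ where one handle carries a generic toral holonomy. The calculation there is the usual count for a generic background, as in \cite{BCGP}.

\subsection{Generic toral fibers}

We treat the examples of Sections \ref{sect:odd} and \ref{sect:even} together. In the second example we set $\ell=k$ and $r=N=1$. Let $T\subseteq\G$ be the $r$-dimensional torus on which the $\ell$-th powers of the root vectors vanish. It contains the points $1$ and $-1$ considered above.

Let $\KK\supseteq\CC$ be algebraically closed, and let $z\in T(\KK)$ lie over the generic point of $T$. In this subsection we extend scalars to $\KK$ without changing the notation. Let $U^{\geq0}\subseteq U$ be the Hopf subalgebra generated by the $E_i$ and $K_i^{\pm1}$. It has $\ell^r$ characters $\lambda$ which kill the $E_i$ and satisfy $\lambda(K_i)^\ell=z(K_i^\ell)$. Each one defines a baby Verma module
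\[
V_\lambda=U_z\ot_{U^{\geq0}}\KK_\lambda
\]
of dimension $\ell^N$. Since $z$ is generic, these modules are simple and pairwise non-isomorphic \cite[Section 3]{DK}. For $\mathfrak{sl}_2$ this is immediate from the formula for $EF^j$ on a highest weight vector. A comparison of dimensions now gives
\begin{equation}\label{eq:semisimple}
U_z=\prod_\lambda\End(V_\lambda),\qquad C_z\cong\bigoplus_\lambda V_\lambda\ot V_\lambda^\ast .
\end{equation}

For a $u$-module $Y$, let $Y^K$ denote the subspace which is fixed by all the $K_i$.

\begin{lemma}\label{lem:generic}
The $u$-module $C_z$ is projective, and $\dim\Hom_u(C_z,Y)=\ell^r\dim Y^K$ for every finite-dimensional $u$-module $Y$.
\end{lemma}

\begin{proof}
The square of the antipode of $U$ is inner, so $V_\lambda^{\ast\ast}\cong V_\lambda$. Hence
\[
\Hom_u(V_\lambda\ot V_\lambda^\ast,Y)\cong\Hom_U(V_\lambda,Y\ot V_\lambda).
\]
The module $Y\ot V_\lambda$ is a module over the semisimple algebra $U_z$. So the right side is an exact functor of $Y$, and $C_z$ is projective. The dimension of the right side is the multiplicity of $V_\lambda$ in $Y\ot V_\lambda$.

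Since $Z$ acts on $Y$ by the counit, the tensor identity for induction from $U^{\geq0}$ to $U$ passes to the fiber at $z$, and gives
\[
Y\ot V_\lambda\cong U_z\ot_{U^{\geq0}}(Y\ot\KK_\lambda).
\]
As a $U^{\geq0}$-module, $Y$ has a composition series with one-dimensional factors $\KK_\nu$, where $\nu$ runs through the weights of the $K_i$ on $Y$ with multiplicity. By the PBW theorem, induction turns this into a filtration of $Y\ot V_\lambda$ with factors $V_{\nu\lambda}$. The multiplicity of $V_\lambda$ is therefore $\dim Y^K$. Sum over the $\ell^r$ values of $\lambda$.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $g\geq2$, and let $f_1,\dots,f_g\in T(\CC)$ be admissible. Then
\[
\rank_R\sV(X)=\ell^{(g-1)d}\dim X .
\]
\end{proposition}

\begin{proof}
Let $\KK$ be an algebraic closure of the fraction field of the completed local ring of $T$ at $f_1$. Define $S\to\KK$ by sending all the variables $y^{(h)}$ to zero, sending the variables $x^{(h)}$ with $h\geq2$ to zero, and restricting the functions $x^{(1)}_j$ to $T$. Under this map $\phi$ and $\iota$ agree on every handle, so $\mu$ becomes the identity of $\G$. Hence the map factors through $R$, and
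\[
\sM_\KK=X^\ast\ot C_z\ot C',\qquad C'=C_{f_2}\ot\cdots\ot C_{f_g},
\]
where $z\in T(\KK)$ lies over the generic point. This module is projective by Lemma \ref{lem:generic}. Corollary \ref{cor:rank} and Lemma \ref{lem:generic} give
\[
\rank_R\sV(X)=\dim\Hom_u\big(C_z,X\ot C'^{\ast}\big)=\ell^r\dim\big(X\ot C'^\ast\big)^K .
\]

The $K_i$ generate a group $\Gamma\cong(\ZZ/\ell)^r$ in $u$, which acts on $C_{f_2}$ by conjugation. The weights of the monomials $\prod_iE_i^{a_i}$, with $0\leq a_i<\ell$, run through each character of $\Gamma$ exactly once. At odd order this is because the symmetrized Cartan matrix is invertible modulo $\ell$, and at even order it is because $q^2$ has order $k$. By the PBW theorem, every character of $\Gamma$ then occurs in $C_{f_2}$ with the same multiplicity. So $C_{f_2}$ is a free $\CC\Gamma$-module, and the same is true of $X\ot C'^\ast$. Thus $\ell^r\dim(X\ot C'^\ast)^K=\dim X\cdot\dim C'$, and $\dim C'=\ell^{(g-1)d}$.
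\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{thm:odd}
Let $\g$ be simple of dimension $d$, let $q$ have good order $\ell$, and let $X$ be a finite-dimensional $u_q(\g)$-module. For $g\geq2$ the series $(1-t)^dP_g(X;t)$ is a polynomial, and
\[
P_g(X;-1)=\ell^{(g-1)d}\dim X .
\]
In particular $\dim\cH^n_g(X)$ agrees with a polynomial in $n$ for all large $n$.
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:general} and Proposition \ref{prop:rank} with $f_1=\dots=f_g=1$. The coefficients of a series in $(1-t)^{-d}\ZZ[t]$ are eventually polynomial.
\end{proof}

\begin{theorem}\label{thm:even}
Let $q=e^{\pi i/k}$ with $k\geq2$, and let $C$ be the adjoint representation of $\overline U_q(\mathfrak{sl}_2)$. For $g\geq2$, the series
\[
\sum_{n\geq0}\dim\Ext^n_{\overline U_q(\mathfrak{sl}_2)}(C^{\ot g},\one)\,t^n
\]
lies in $(1-t)^{-3}\ZZ[t]$, and its value at $t=-1$ is $2^gk^{3g-3}$.
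\end{theorem}

\begin{proof}
By \eqref{eq:restricted} we have $C=C_1\oplus C_{-1}$. Both $C^{\ot g}$ and $\one$ are modules over the direct factor $u=U_1$, so the Ext groups may be computed over $u$. The module $C^{\ot g}$ is the sum of the $2^g$ modules $C_{f_1}\ot\cdots\ot C_{f_g}$ with $f_h=\pm1$. By Corollary \ref{cor:general} and Proposition \ref{prop:rank}, each of them contributes a series in $(1-t)^{-3}\ZZ[t]$ with value $k^{3g-3}$ at $t=-1$.
\end{proof}

\begin{example}
For $k=2$ one can check Theorem \ref{thm:even} by hand. In $u$ we have $K^2=1$ and $E^2=F^2=[E,F]=0$. There are two simple modules $\one$ and $\Pi$, on which $K$ acts by $1$ and $-1$. Their projective covers have dimension $4$, and $\dim\Ext^n_u(\one\oplus\Pi,\one)=n+1$.

The elements $1,EK,F,EFK$ span a summand $\one^{2}\oplus\Pi^{2}$ of $C_1$, whose complement is the projective module generated by $K$. The module $C_{-1}$ is projective, since $U_{-1}$ is semisimple. Hence $C^{\ot g}$ is the sum of $2^{2g-1}$ copies of $\one\oplus\Pi$ and a projective module of dimension $16^g-4^g$. For $g\geq2$ the two indecomposable projectives occur equally often in the latter, because $K$ has trace zero on $\one\oplus\Pi$ and on every projective. The series of Theorem \ref{thm:even} is therefore
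\[
\frac{16^g-4^g}{8}+\frac{2^{2g-1}}{(1-t)^2}.
\]
At $t=-1$ this equals $2^{4g-3}=2^g\cdot2^{3g-3}$. In genus two the dimensions are $38,16,24,32,\dots$, and the Euler characteristic is $32$.
\end{example}

\subsection{Consequences for individual degrees}

The structure theorem also constrains the blocks one degree at a time.

\begin{corollary}
In the setting of Theorem \ref{thm:odd}, put $\chi=\ell^{(g-1)d}\dim X$. For every $n\geq0$,
\begin{equation}\label{eq:morse}
\sum_{i=0}^n(-1)^{n-i}\dim\cH^i_g(X)\ \geq\ (-1)^n\chi .
\end{equation}
Furthermore, exactly one of the following occurs.
\begin{enumerate}
\item $\dim\cH^0_g(X)=\chi$, and $\cH^n_g(X)=0$ for all $n>0$.
\item All the inequalities \eqref{eq:morse} are strict, and $\cH^n_g(X)\neq0$ for all $n\geq0$.
\end{enumerate}
If $\ell$ exceeds the Coxeter number, then $X=\one$ falls under (2).
\end{corollary}

\begin{proof}
By Theorem \ref{thm:betti} and Proposition \ref{prop:rank}, the module $\sV(X)$ has rank $\chi$, and the $i$-th term of its minimal free resolution has rank $\dim\cH^i_g(X)$. The difference between the two sides of \eqref{eq:morse} is thus the rank of the $(n+1)$-st syzygy, and is nonnegative.

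If $\sV(X)$ is free, then (1) holds. Otherwise $\sV(X)$ has infinite projective dimension, since a maximal Cohen--Macaulay module of finite projective dimension is free. Each syzygy is then a nonzero submodule of a free module over the domain $R$, and so has positive rank. This gives (2).

Finally, the unit and counit of $u$ split $\one$ off from $C$. Hence $\Ext^2_u(\one,\one)$ is a summand of $\cH^2_g(\one)$, and it is nonzero when $\ell$ exceeds the Coxeter number \cite{GK}.
\end{proof}

\end{document}
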